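\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\word}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[dfn]{Example}
\newtheorem{rmk}[dfn]{Remark}

\title{Asphericity for real matroid Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide when the real matroid Schubert variety of a reflection arrangement or a graphic arrangement is aspherical.
For a finite Coxeter group, this happens exactly when every irreducible factor has type $A$, $B$, or $I_2(m)$. For a graph, it happens exactly when the graph is strongly chordal.
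In these cases the fundamental group is residually torsion-free nilpotent. In particular, so is every pure flat virtual braid group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Real matroid Schubert varieties}
A linear subspace $V\subset\R^E$ carries a hyperplane arrangement, cut out by the coordinate functions.
Its \word{real matroid Schubert variety} $Y_V$ is the closure of $V$ in the torus $(\P^1_\R)^E$. This is the real locus of the variety introduced by Ardila and Boocher \cite{AB}.

For the braid arrangement, $Y_V$ first appeared in another form.
Bartholdi, Enriquez, Etingof, and Rains \cite{BEER} glued together the parallel faces of a permutohedron to build a classifying space for the group
\[
\mathrm{Tr}_n=\big\langle R_{ij},\ 1\le i<j\le n \ \big|\ R_{ij}R_{ik}R_{jk}=R_{jk}R_{ik}R_{ij},\ \ R_{ij}R_{kl}=R_{kl}R_{ij}\text{ for distinct } i,j,k,l\big\rangle,
\]
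known as the triangular group or the \word{pure flat virtual braid group}.
Their space was identified with $Y_V$ in \cite{IKLPR}.
Jiang and Li extended this description to every $V$, with a zonotope in place of the permutohedron. They computed the fundamental group and cohomology of $Y_V$, and obtained virtual versions of Coxeter groups from reflection arrangements \cite{J24,J25}.
From a different direction, He, Simpson, and Xie \cite{HSX} used total positivity to give $Y_V$ a regular CW structure.

\subsection{The $K(\pi,1)$ problem}
A connected CW complex is \word{aspherical} if its universal cover is contractible.
It is a classical problem to decide this for the complement of a complexified arrangement. The answer is positive for two large families:
\begin{itemize}
\item simplicial arrangements, which include all real reflection arrangements \cite{D};
\item supersolvable arrangements, which include those of chordal graphs \cite{FR,T}.
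\end{itemize}

We consider the same problem for $Y_V$. A positive answer means that the cohomology computed in \cite{J25} is the cohomology of the group $\pi_1(Y_V)$.
To our knowledge, type $A$ is the only irreducible reflection type of rank at least three in which the answer was known.
The closest result for other types is due to Gavazzi \cite{G}. She constructs classifying spaces for the pure virtual \emph{Artin} groups of spherical and affine type. These are different spaces, whose cells involve ``almost parabolic'' subgroups as well as parabolic ones.

\subsection{Main result}
For $k\ge3$, the \word{$k$-sun} is the graph obtained from the complete graph on $u_1,\dots,u_k$ by adding vertices $v_1,\dots,v_k$, with $v_i$ adjacent only to $u_i$ and $u_{i+1}$ (indices modulo $k$).
A graph is \word{strongly chordal} if it has no induced cycle of length at least four and no induced sun.

\begin{thm}\label{main}\hfill
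\begin{enumerate}
\item If $V$ is the reflection arrangement of a finite Coxeter group, then $Y_V$ is aspherical if and only if every irreducible factor has type $A_n$, $B_n$, or $I_2(m)$.
\item If $V$ is the arrangement of a finite simple graph $\Gamma$, then $Y_V$ is aspherical if and only if $\Gamma$ is strongly chordal.
\item In the aspherical cases of \textup{(1)} and \textup{(2)}, $\pi_1(Y_V)$ is residually torsion-free nilpotent. In particular, this holds for $\mathrm{Tr}_n$ for all $n$.
\end{enumerate}
\end{thm}

Thus neither of the classical sufficient conditions carries over to $Y_V$.
Part (2) has an algebraic counterpart instead. LaClair, Mastroeni, McCullough, and Peeva \cite{LMMP} proved that the graded M\"obius algebra of a graphic matroid is Koszul exactly when the graph is strongly chordal. For graphs, asphericity of $Y_V$ is therefore equivalent to this Koszul property.
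As for (3), residual torsion-free nilpotence was proved in \cite{BMVW} for the pure virtual braid group on three strands, which contains $\mathrm{Tr}_3$. We know of no earlier proof for general $\mathrm{Tr}_n$.

Our method comes from \cite{HSX}, where translation by an interior vector exhibits the closure of a chamber as a cone.
We use such translations to cut $Y_V$ along the locus where a coordinate vanishes, and to push the remainder to the locus where that coordinate is infinite.
This yields a sufficient condition for asphericity that applies to arbitrary $V$ (Theorem~\ref{sufficient}).
We also prove a necessary condition for arbitrary $V$ (Theorem~\ref{necessary}).
The two do not coincide, and we do not obtain a criterion covering all arrangements.

\begin{ex}
If $\Gamma$ is a triangle, then $Y_V$ is a torus with two points identified. It is aspherical, with fundamental group $\Z^2*\Z$.
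Glue a new triangle onto one or two edges of $\Gamma$, and $Y_V$ remains aspherical.
Gluing triangles onto all three edges produces the $3$-sun. Its arrangement is supersolvable, but $\pi_2(Y_V)\ne0$ by Proposition~\ref{sun}.
\end{ex}

\section{Arrangements and cell structures}
This section fixes notation and records the two cell decompositions of $Y_V$ that we need.

\subsection{}
Let $x_e$, for $e\in E$, be the coordinate functions on $V$.
Discarding a coordinate that is zero, or proportional to another, does not change $Y_V$. We assume there are no such coordinates.
For $S\subset E$, let $\pi_S$ be the projection to the coordinates in $S$, and put $V_S:=\pi_S(V)$.
We write $S\cup p$ and $S\setminus p$ for $S\cup\{p\}$ and $S\setminus\{p\}$.

A \word{flat} is the set of zero coordinates of a vector in $V$. The \word{rank} of a flat $F$ is $\dim V_F$.
Flats of rank two are \word{lines}, and flats of rank $\dim V-1$ are \word{coatoms}.
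The flats of $V_S$ are the sets $F\cap S$ with $F$ a flat of $V$.

A \word{covector} is the sign vector $X\in\{-,0,+\}^E$ of a vector in $V$. Its zero, positive, and negative sets are $X^0$, $X^+$, and $X^-$.
Write $X'\le X$ if $X'$ is obtained from $X$ by changing some entries to $0$.
The nonzero covectors form the face poset of the regular CW decomposition that the arrangement induces on the unit sphere of $V$.

A reflection arrangement has one coordinate for each positive root.
The arrangement of a graph has one coordinate $z_i-z_j$ for each edge $ij$, oriented arbitrarily. Its flats are obtained by partitioning the vertices and keeping the edges that lie inside blocks.

\subsection{}\label{cells}
We rely on the following result of He, Simpson, and Xie.

\begin{thm}[{\cite[Theorem 1.1, Corollaries 5.1 and 5.5]{HSX}}]\label{hsx}\hfill
\begin{enumerate}
\item $Y_V$ is a regular CW complex with open cells $C\times\infty^{E\setminus G}$. Here $F\subset G$ are flats, and $C$ is a connected component of the set of vectors in $V_G$ with zero set $F$.
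\item The closure of the chamber with sign vector $T$ has one cell for each pair of covectors $X'\le X\le T$. For this cell, $F=X^0$, $G=(X')^0$, and $C$ consists of the vectors with sign vector $X|_G$. The closure order is inclusion of the intervals $[X',X]$.
\end{enumerate}
\end{thm}

In particular, $Y_V$ is the disjoint union of the sets $V_G\times\infty^{E\setminus G}$ over all flats $G$.
For each flat $G$, the map $\pi_G$ retracts $Y_V$ onto $Y_{V_G}\times\infty^{E\setminus G}$.
Hence the homotopy groups of $Y_{V_G}$ inject into those of $Y_V$.

We also use a standard fact \cite[Lemma 70.1]{Mu}. In a finite regular CW complex, the complement of a subcomplex deformation retracts onto the order complex of the poset of cells outside that subcomplex.

\subsection{}
Let $Z_V$ be the closure of $V$ in $[-\infty,+\infty]^E$.
The next statement is a form of the zonotope model of \cite{J24}. We derive it from Theorem~\ref{hsx}.

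\begin{prop}\label{ball}
$Z_V$ is a closed ball with interior $V$.
It is a regular CW complex with one open cell $V_{X^0}\times(+\infty)^{X^+}\times(-\infty)^{X^-}$ for each covector $X$. Its face poset is opposite to the poset of covectors.
\end{prop}
\begin{proof}
The closure of a chamber in $Z_V$ maps homeomorphically onto its closure in $Y_V$.
Lift the cells of Theorem~\ref{hsx}(2) to $Z_V$.
The lifted cell for $X'\le X$ does not depend on $T$. Its points have sign vector $X$, and they are infinite exactly on the support of $X'$.
So $Z_V$ is a regular CW complex whose face poset consists of all intervals of covectors. The subcomplex $Z_V\setminus V$ corresponds to the intervals not containing $0$.

The order complex of the poset of intervals of a poset is a canonical subdivision of the order complex of that poset \cite{W}.
Hence $Z_V\setminus V$ is a sphere and $Z_V$ is the cone over it.
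The union of the cells with a fixed $X'$ is the set that the statement attaches to $X'$.
Its closure is a copy of the ball $Z_{V_G}$, where $G=(X')^0$, and the covectors of $V_G$ correspond to the covectors $X\ge X'$. This proves the remaining claims.
\end{proof}

Identifying $+\infty$ with $-\infty$ gives $Y_V$ a \word{coarse} CW structure. It has one cell for each flat $G$, with characteristic map defined on $Z_{V_G}$.
There is a single vertex, and the $1$-cells are the coordinate circles of $(\P^1_\R)^E$.

\section{Walls in $Y_V$}
Here we prove the positive halves of Theorem~\ref{main}(1) and (2).
For $S\subset E$ and $p\in E\setminus S$, set
\[
Y_V^S:=\{y\in Y_V: y_s=\infty\text{ for all }s\in S\}
\qquad\text{and}\qquad
W_p^S:=\{y\in Y_V^S: y_p=0\}.
\]
We call $W_p^S$ a \word{wall}.
Both sets are subcomplexes of the regular CW structure.
Moreover, $Y_V^S$ is a coarse subcomplex, so it is connected.

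\subsection{Cutting along a wall}

\begin{lem}\label{push}
The inclusion $Y_V^{S\cup p}\subset Y_V^S\setminus W_p^S$ is a homotopy equivalence.
\end{lem}
\begin{proof}
In the notation of Theorem~\ref{hsx}(1), let $P$ be the poset of cells of $Y_V^S$ with $p\notin F$. Let $P'\subset P$ consist of the cells with $p\notin G$.
Then $Y_V^S\setminus W_p^S$ deformation retracts onto the order complex of $P$, and $Y_V^{S\cup p}$ is the order complex of $P'$.
By Quillen's fiber lemma \cite[Proposition 1.6]{Q78}, it suffices to show that $c\cap\{y_p=\infty\}$ is contractible whenever $c$ is the closure of a cell $C\times\infty^{E\setminus G}$ in $P$.

After changing signs of coordinates, $c$ lies in $0^F\times[0,\infty]^{G\setminus F}\times\infty^{E\setminus G}$.
Choose $w\in C$. For $t\in[0,\infty]$, add $tw_e$ to each coordinate $e\in G\setminus F$.
This homotopy is continuous, and it preserves $c$ because $C$ is a convex cone.
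It preserves the condition $y_p=\infty$, and it ends at the point $0^F\times\infty^{E\setminus F}$. That point satisfies $y_p=\infty$ because $p\notin F$.
\end{proof}

\begin{lem}\label{split}
$Y_V^S$ is homotopy equivalent to the space obtained by attaching $W_p^S\times[-1,1]$ to $Y_V^{S\cup p}$ along two maps $\varphi_\pm:W_p^S\to Y_V^{S\cup p}$.
In $Y_V^S$, both maps are homotopic to the inclusion of the wall.
\end{lem}
\begin{proof}
Cover $Y_V^S$ by the open sets $U=\{y_p\ne\infty\}$ and $U'=\{y_p\ne0\}$.
The additive group $V$ acts on $Y_V^S$ by translation.
Choose $w\in V$ with $w_p=1$.
Then $(y,t)\mapsto y+tw$ is a homeomorphism $W_p^S\times\R\to U$, and it takes $W_p^S\times(\R\setminus0)$ to $U\cap U'$.
Now $Y_V^S$ is the homotopy pushout of $U\leftarrow U\cap U'\to U'$, and Lemma~\ref{push} lets us replace $U'$ by $Y_V^{S\cup p}$.
\end{proof}

\begin{cor}\label{hnn}
Suppose $W_p^S$ is connected and aspherical, and that $\pi_1(W_p^S)\to\pi_1(Y_V^S)$ is injective.
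Then $\pi_1(Y_V^S)$ is the HNN extension of $\pi_1(Y_V^{S\cup p})$ along $\varphi_\pm$. In particular, the second group injects into the first.
Moreover, $Y_V^S$ is aspherical if and only if $Y_V^{S\cup p}$ is.
\end{cor}
\begin{proof}
Both $\varphi_\pm$ are injective on $\pi_1$, so the theory of graphs of spaces applies \cite{SW}.
The universal cover of the space in Lemma~\ref{split} is a tree of copies of the universal cover of $Y_V^{S\cup p}$, joined by contractible cylinders.
It is therefore homotopy equivalent to a wedge of these copies.
\end{proof}

\subsection{Folding a wall onto a coatom}
To verify the hypotheses of Corollary~\ref{hnn}, we project a wall homeomorphically into a smaller variety.

\begin{dfn}\label{fold}
A \word{screen} for $p\in E$ is a coatom $H$ that does not contain $p$ and meets every line through $p$.
For $e\ne p$, let $\bar e$ be the unique element of $H$ on the line through $p$ and $e$.

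We define \word{foldable} sets by induction on $\dim V$. A set $S\subset E$ is foldable if each $p\in S$ has a screen $H$ such that $\{\bar s:s\in S\setminus p\}$ is foldable in $V_H$.

Call $V$ \word{dismantlable} if, for each nonempty flat $F$, some coatom of $V_F$ has foldable complement in $V_F$.
\end{dfn}

By induction, subsets of foldable sets are foldable. If $V$ is dismantlable, then so is $V_F$ for every flat $F$.

\begin{lem}\label{screen}
Let $H$ be a screen for $p$, and let $p\notin S$. Then $\pi_H$ maps $W_p^S$ homeomorphically onto $Y_{V_H}^{\bar S}$, where $\bar S=\{\bar s:s\in S\}$.
\end{lem}
\begin{proof}
For $e\ne p$, we have $x_e=a_ex_{\bar e}+b_ex_p$ with $a_e\neq0$.
Taking limits gives $y_e=a_ey_{\bar e}$ on $W_p^\emptyset$. So $\pi_H$ is injective on $W_p^\emptyset$, and there $y_s=\infty$ if and only if $y_{\bar s}=\infty$.
The image of $W_p^\emptyset$ is compact and contains $\pi_H(V\cap\{x_p=0\})=V_H$. It is therefore all of $Y_{V_H}$.
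\end{proof}

\begin{thm}\label{sufficient}
Let $V$ be dismantlable and $S$ foldable. Then $Y_V^S$ is aspherical and $\pi_1(Y_V^S)\to\pi_1(Y_V)$ is injective. In particular, $Y_V$ is aspherical.
\end{thm}
\begin{proof}
We induct on $\dim V$, the case of a point being clear.
Suppose $S\cup p$ is foldable with $p\notin S$, and let $H$ be a screen for $p$ as in Definition~\ref{fold}.
By Lemma~\ref{screen} and induction, $W_p^S$ is connected and aspherical, and the composite
\[
W_p^S\longrightarrow Y_V^S\xrightarrow{\ \pi_H\ }Y_{V_H}
\]
is injective on $\pi_1$. So Corollary~\ref{hnn} applies.

Now build up a foldable set $S$ one element at a time. We find that $\pi_1(Y_V^S)$ injects into $\pi_1(Y_V)$, and that $Y_V^S$ is aspherical if and only if $Y_V$ is.
It remains to exhibit one foldable $S$ with $Y_V^S$ aspherical.
Take the foldable complement of a coatom $H_0$. Then $Y_V^S\cong Y_{V_{H_0}}$, which is aspherical by induction.
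\end{proof}

\subsection{Reflection groups and graphs}
For a vertex $v$ of a graph, let $N[v]$ consist of $v$ and its neighbors.
Call a set $T$ of vertices \word{nested} if the sets $N[v]$ with $v\in T$ are totally ordered by inclusion.
Farber \cite{Far} proved that every nonempty strongly chordal graph has a vertex $v$ for which $N[v]$ is nested.

\begin{prop}\label{examples}
The following are dismantlable:
\begin{enumerate}
\item reflection arrangements whose factors have types $A_n$, $B_n$, or $I_2(m)$;
\item arrangements of strongly chordal graphs.
\end{enumerate}
\end{prop}
\begin{proof}
(1) This class is closed under $V\mapsto V_F$, since flats correspond to parabolic subgroups.
It suffices to find a screen for every element, because then all subsets are foldable by induction.

In type $I_2(m)$, any other element is a screen.
In type $A$ the coordinates are the forms $z_i-z_j$, and in type $B$ they are $z_i\pm z_j$ and $z_i$.
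Let $z_j$ be a variable occurring in $x_p$, and let $H$ be the coatom of forms not involving $z_j$.
Solve $x_p=0$ for $z_j$ and substitute into any other form. The result is a nonzero multiple of a form in $H$, so $H$ is a screen.
In a product, enlarge a screen for one factor by all elements of the other factors.

(2) We first claim that, in any graph $\Gamma$, a set $S$ of edges with all endpoints in a nested set $T$ is foldable.
Let $p=uv\in S$, labeled so that $N[v]\subset N[u]$. Let $H$ be the edge set of $\Gamma-v$.
Every other edge $vj$ at $v$ forms a triangle with $p$ and $uj$. Hence $H$ is a screen for $p$, and $\overline{vj}=uj$.
The set $\{\bar s:s\in S\setminus p\}$ has endpoints in $T\setminus v$, which is nested in $\Gamma-v$. The claim follows by induction.

A nonempty flat of a strongly chordal graph is the edge set of a disjoint union of induced subgraphs. This is again a strongly chordal graph, and we may discard its isolated vertices.
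Choose a vertex $v$ in it with $N[v]$ nested.
The edges at $v$ form a foldable set by the claim. Their complement is a coatom, because nested sets are cliques.
\end{proof}

Theorem~\ref{sufficient} and Proposition~\ref{examples} give the ``if'' directions of Theorem~\ref{main}(1) and (2).

\section{Spheres in $Y_V$}
We now construct two kinds of essential spheres, which account for all remaining reflection and graphic arrangements.

\subsection{Line-closed sets}
A set $S\subset E$ is \word{line-closed} if it contains the line through any two of its elements.
Every flat is line-closed. Falk \cite{Fal} showed that the converse must hold if the Orlik--Solomon algebra is quadratic. Asphericity of $Y_V$ forces the same condition.

\begin{thm}\label{necessary}
If $Y_V$ is aspherical, then every line-closed subset of $E$ is a flat.
\end{thm}
\begin{proof}
Suppose not, and let $S$ be minimal among line-closed sets that are not flats.
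By Section~\ref{cells}, we may replace $E$ by the smallest flat containing $S$.
Then $S\neq E$ and $\dim V_S=\dim V=:r$. Line-closed sets of rank at most two are flats, so $r\ge3$.
The proper flats of $V_S$ are line-closed in $V$, so by minimality they are flats of $V$.

Identify $[-\infty,+\infty]$ with $[0,1]$ and $\P^1_\R$ with $\R/\Z$. Let $\widehat Y\subset\R^E$ be the preimage of $Y_V$, with the lifted coarse cell structure.
Its cellular chains form a free module over the domain $\Lambda=\Z[t_e^{\pm1}:e\in E]$, with basis the cells $[F]=Z_{V_F}\times0^{E\setminus F}$.
Each coatom $H$ is the zero set of exactly two covectors $\pm X$.
By Proposition~\ref{ball}, the coefficient of $[H]$ in $\partial[E]$ is
\[
\pm\prod_{e\in X^+}t_e\ \pm\prod_{e\in X^-}t_e\ \ne\ 0.
\]
Since $\Lambda$ is a domain, every nonzero boundary in degree $r-1$ has a nonzero coefficient at every coatom.

On the other hand, $\partial Z_{V_S}\times0^{E\setminus S}$ is an $(r-1)$-sphere and a subcomplex of $\widehat Y$.
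Its fundamental cycle is nonzero, and it involves only coatoms contained in $S$.
Any element of $E\setminus S$ lies in a coatom, so this cycle is not a boundary.
Hence $\pi_{r-1}(Y_V)=\pi_{r-1}(\widehat Y)\ne0$, a contradiction.
\end{proof}

\subsection{Suns}
For the $k$-sun, we assemble a sphere from $2^k$ copies of the ball belonging to the central complete graph.

\begin{prop}\label{sun}
If $V$ is the arrangement of the $k$-sun, then $\pi_{k-1}(Y_V)\ne0$.
\end{prop}
\begin{proof}
Name the coordinates of the outer triangles by
\[
p_i=z_{u_i}-z_{u_{i+1}},\qquad a_i=z_{u_i}-z_{v_i},\qquad b_i=z_{v_i}-z_{u_{i+1}}.
\]
On $V$, we have $p_i=a_i+b_i$ and $p_1+\dots+p_k=0$.

\smallskip
\emph{Step 1: the sphere.}
Let $Z$ be the ball of Proposition~\ref{ball} for the complete graph on $u_1,\dots,u_k$.
For $I\subsetneq\{1,\dots,k\}$, let $Z_I\subset Z$ be the subcomplex on which $p_i=+\infty$ for all $i\in I$.
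If $I$ is nonempty, the cells of $Z_I$ are indexed by the covectors that are positive at all these $p_i$.
By Section~\ref{cells}, $Z_I$ is homotopy equivalent to the region $\{p_i>0:i\in I\}$ of the unit sphere, which is nonempty and convex.
So every $Z_I$ is contractible, including $Z_\emptyset=Z$.

Let $\Delta=\{\lambda\in\R_{\ge0}^k:\sum\lambda_i=1\}$.
Extending over one face at a time, we obtain a continuous map $g:\Delta\to Z$ such that $p_i(g(\lambda))=+\infty$ whenever $\lambda_i=0$.

For $s\in\R^k$, put $\lambda_i(s)=\max(|s_i|-1,0)$.
The set $\Sigma=\{s:\sum\lambda_i(s)=1\}$ bounds a convex body, so it is a $(k-1)$-sphere.
Fix a continuous map $\theta:\R\to[-\infty,+\infty]$ that is $-\infty$ on $(-\infty,-1]$, is $+\infty$ on $[1,\infty)$, and is a homeomorphism on $[-1,1]$.
For $s\in\Sigma$, let $\sigma(s)\in(\P^1_\R)^E$ agree with $g(\lambda(s))$ on the complete graph, and have $a_i=\theta(s_i)$ and $b_i=\infty$.

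The finite coordinates of $\sigma(s)$ consist of a flat $G$ of the complete graph, together with some edges $a_i$ for which $p_i\notin G$.
This set is a flat of the sun. The edges $a_i$ are pendant in it, so their values are unconstrained.
Hence $\sigma$ maps $\Sigma$ into $Y_V$.
Since $k\geq3$, it has a lift $\tilde\sigma$ to the universal cover $\widetilde Y_V$.

\smallskip
\emph{Step 2: a map to $\R^k\setminus0$.}
Let $Y_i$ be the variety of the triangle $\{p_i,a_i,b_i\}$. Let $r_i:\widetilde Y_V\to\widetilde Y_i$ be a lift of the coordinate projection to universal covers.
The projection of $\sigma$ to $Y_i$ factors through the arc
\[
J=\{(p,a)\in[-\infty,+\infty]^2: p=+\infty\text{ or }a=\pm\infty\},
\]
which maps to $Y_i$ by $(p,a)\mapsto(p,a,\infty)$. So $r_i\tilde\sigma$ factors through a lift $J\to\widetilde Y_i$.

By translation, as in Lemma~\ref{split}, the set $\{0<p_i<2\}\subset Y_i$ is an open annulus.
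Its core circle is the closure of $\{p_i=1,\ a_i+b_i=1\}$. Along any loop in the annulus, the winding numbers of $a_i$ and $b_i$ around $\P^1_\R$ therefore sum to zero.
The arc $J$ crosses the annulus twice, once with $a=-\infty$ and once with $a=+\infty$.
The subarc from $(1,-\infty)$ to $(1,+\infty)$ maps to a loop in $Y_i$, on which these winding numbers are $\pm1$ and $0$.
Consequently, the two crossings lift to different components of the preimage of the annulus in $\widetilde Y_i$.

Let $N_i$ be the component containing the crossing with $a=+\infty$.
Define a continuous map $\widetilde Y_i\to\R/2\Z$ by $1-p_i$ on $N_i$, and by the constant $1$ elsewhere.
It lifts to a function $f_i:\widetilde Y_i\to\R$ that equals $1-p_i$ on $N_i$ and takes odd integer values elsewhere.
The $p_i$ cannot all equal $1$ at a point of $Y_V$, so
\[
f=(f_1r_1,\dots,f_kr_k):\widetilde Y_V\longrightarrow\R^k\setminus0.
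\]

\smallskip
\emph{Step 3: the degree.}
On $J$, the function $f_i$ equals $1$ where $a=+\infty$ and $p\le0$. It equals $-1$ where $a\ne+\infty$ or $p\ge2$.
At every point of $Z$, some $p_i$ is at most $0$. Hence the map $h=f\tilde\sigma:\Sigma\to\R^k\setminus0$ has two properties:
\begin{enumerate}
\item[(a)] if $s_i\le1$, then $h_i(s)<0$;
\item[(b)] if all $s_i>1$, then some $h_i(s)>0$.
\end{enumerate}
The map $h'(s)=s-(1+\frac1{2k})(1,\dots,1)$ also has these properties.
It is essential, because the subtracted point lies inside $\Sigma$.
By (a) and (b), the straight-line homotopies from $h$ and from $h'$ to their coordinatewise maximum avoid $0$.
So $h$ is essential, and therefore so is $\tilde\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(1) and (2)}
Only the ``only if'' directions remain.
A finite irreducible Coxeter group not of type $A$, $B$, or $I_2(m)$ has a parabolic subgroup of type $D_4$, $H_3$, or $F_4$.
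By Section~\ref{cells} and Theorem~\ref{necessary}, it suffices to find a proper line-closed subset of full rank in each of these three types.
\begin{itemize}
\item In $D_4$, take $z_1\pm z_2$ and $z_3\pm z_4$. The line through any two of these has no third element.
\item In $H_3$, take three mutually orthogonal roots. A line has $2$, $3$, or $5$ elements, and only the first kind contains an orthogonal pair.
\item In $F_4$, take the long roots $z_1-z_2,\ z_2-z_3,\ z_1-z_3$ and the short roots $z_4,\ \frac12(z_1+z_2+z_3\pm z_4)$. Lines have type $A_1\times A_1$, $A_2$, or $B_2$, so each triple is a line. The triples are orthogonal to each other, and orthogonal roots of different lengths can only span a line of type $A_1\times A_1$.
\end{itemize}
This proves (1).

If $\Gamma$ is not strongly chordal, it has an induced sun or an induced cycle of length $k\ge4$. The edges of an induced subgraph form a flat.
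Proposition~\ref{sun} handles the sun.
In the cycle, any $k-1$ edges form a line-closed set that is not a flat, so Theorem~\ref{necessary} applies. This proves (2). \qed

\section{The fundamental group of $Y_V$}
In this section, we follow the powers of the augmentation ideal through the HNN extensions of Corollary~\ref{hnn} to prove Theorem~\ref{main}(3).
All groups named $A$, $B$, $G$, or $Q$ below are finitely generated.

\subsection{Tight subgroups}
Let $I=I_G$ be the augmentation ideal of the group algebra $\Q G$, and put $\gr\Q G=\bigoplus_m I^m/I^{m+1}$.
A \word{unipotent} module is a finite-dimensional $\Q G$-module killed by a power of $I$.
Such modules are closed under tensor products, duals, subquotients, and extensions.

Call an injective homomorphism $\varphi:A\to G$ \word{tight} if
\begin{enumerate}
\item[(T1)] $\Q A/I_A^m\to\Q G/I_G^m$ is injective for all $m$, and
\item[(T2)] every $g\in G$ that lies in $\varphi(\Q A)+I_G^m$ for all $m$ belongs to $\varphi(A)$.
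\end{enumerate}
It follows directly that a composite of tight maps is tight.
Call $G$ \word{separated} if $1\to G$ is tight, that is, if $g-1\in\bigcap_mI^m$ implies $g=1$.
Subgroups of separated groups are separated.
A separated group is residually torsion-free nilpotent, since its image in the unit group of $\Q G/I^m$ is torsion-free nilpotent.

\begin{lem}\label{retract}
Let $\varphi:A\to B$ and $\rho:B\to Q$ be homomorphisms. If $B$ is separated and $\rho\varphi$ is tight, then $\varphi$ is tight.
\end{lem}
\begin{proof}
Only (T2) needs checking.
Suppose that $b\in B$ satisfies $b\equiv\varphi(\xi_m)$ modulo $I_B^m$ for each $m$, with $\xi_m\in\Q A$.
Then $\rho(b)=\rho\varphi(a)$ for some $a\in A$, by (T2) for $\rho\varphi$.
By (T1) for $\rho\varphi$, we have $\xi_m\equiv a$ modulo $I_A^m$.
So $b\equiv\varphi(a)$ modulo every $I_B^m$, and hence $b=\varphi(a)$.
\end{proof}

The next lemma is a characteristic zero analogue of the criteria of Chatzidakis \cite{C} and Aschenbrenner--Friedl \cite{AF} for an HNN extension to be residually a finite $p$-group.

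\begin{lem}\label{tight}
Let $\varphi_\pm:A\to B$ be tight maps that agree on $H_1(-;\Q)$. Let
\[
G=\langle B,t\mid t\varphi_-(a)t^{-1}=\varphi_+(a)\text{ for }a\in A\rangle.
\]
Then $B\to G$ is tight.
\end{lem}
\begin{proof}
The algebra $\gr\Q A$ is generated by its degree one part $H_1(A;\Q)$. So $\varphi_\pm$ induce the same map $\gr\Q A\to\gr\Q B$, and it is injective by (T1).
By \cite{Q68}, it is the map of enveloping algebras induced by a map of graded Lie algebras.
By the Poincar\'e--Birkhoff--Witt theorem, $\gr\Q B$ is thus a free left $\gr\Q A$-module.
Lift a homogeneous basis to elements $e_j\in I_B^{d_j}$.

Fix $m$, and let $M=\Q B/I_B^m$. The two maps
\[
\Phi_\pm:\bigoplus_{d_j<m}\Q A/I_A^{m-d_j}\longrightarrow M,\qquad(\xi_j)\longmapsto\sum_j\varphi_\pm(\xi_j)e_j
\]
induce the same isomorphism of associated graded spaces.
So $\tau=\Phi_+\Phi_-^{-1}$ is the identity on $\gr M$, and it satisfies $\tau\varphi_-(a)=\varphi_+(a)\tau$.
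Let $B$ act on $M$ by left multiplication, and let $t$ act by $\tau$.
This defines an action of $G$ that is trivial on $\gr M$, so $I_G^m$ kills $M$.
Evaluating at $1\in M$ gives $\Q B\cap I_G^m= I_B^m$, which is (T1).

For (T2), let $g\in G\setminus B$. We will find a unipotent $G$-module with a vector fixed by $B$ but not by $g$. This shows that $g\notin\Q B+I_G^{m'}$ for large $m'$.

Write $g=b_0t^{\epsilon_1}b_1\cdots t^{\epsilon_n}b_n$, with $\epsilon_i=\pm1$, $b_i\in B$, and $n\ge1$ minimal.
Then $b_i\notin\varphi_-(A)$ if $(\epsilon_i,\epsilon_{i+1})=(1,-1)$, and $b_i\notin\varphi_+(A)$ if $(\epsilon_i,\epsilon_{i+1})=(-1,1)$.
By (T2) for $\varphi_\pm$, we may choose $m$ so that these $b_i$ lie outside $\varphi_-(\Q A)+I_B^m$ and $\varphi_+(\Q A)+I_B^m$, respectively.
Let $\mathcal A\subset\End(M)$ be the image of $\varphi_-(\Q A)$. Let $K\subset G$ be the subgroup of elements that act on $M$ by operators in $\mathcal A$.
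Then $\varphi_-(A)\subset K$, and the elements $b_i$ above lie outside $K$ and $tKt^{-1}$, respectively.

Let $\mathbb F$ be the free group on symbols $\chi_c$ for $c\in G/K$, which $G$ permutes.
Since $\varphi_-(A)$ fixes $\chi_K$, there is a homomorphism
\[
\Psi:G\to\mathbb F\rtimes G,\qquad b\mapsto b\ \ (b\in B),\qquad t\mapsto t\chi_K.
\]
We have $\Psi(g)=\omega g$, with $\omega=\chi_{c_1}^{\epsilon_1}\cdots\chi_{c_n}^{\epsilon_n}$.
Here $c_i=g_itK$ if $\epsilon_i=1$ and $c_i=g_iK$ if $\epsilon_i=-1$, where $g_i=b_0t^{\epsilon_1}\cdots b_{i-1}$.
By the previous paragraph, $c_i\ne c_{i+1}$ whenever $\epsilon_i\ne\epsilon_{i+1}$. So $\omega\ne1$.

The action of $G$ on $\End(M)$ by left multiplication is unipotent, and $K$ is the stabilizer of the subspace $\mathcal A$.
Hence $K$ is the stabilizer of a vector $u_0$ spanning $\bigwedge^{d}\mathcal A$ in the unipotent module $U_0=\bigwedge^{d}\End(M)$, where $d=\dim\mathcal A$.
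Let $U$ be the dual of the space of polynomial functions of degree at most $n$ on $U_0$, and let $u\in U$ be evaluation at $u_0$.
By interpolation, the vectors $cu$ are linearly independent as $c$ runs over the distinct cosets among $c_1,\dots,c_n$.

Let $\mathbb F\rtimes G$ act on the tensor algebra of $U$, truncated above some degree $N$. The group $G$ acts by algebra automorphisms, and $\chi_c$ acts by left multiplication by $1+cu$.
Pulling back along $\Psi$ gives a $G$-module. It is unipotent, because the quotients of its degree filtration are tensor powers of $U$.
The vector $1$ is fixed by $B$, while $g$ sends it to $\prod_i(1+c_iu)^{\epsilon_i}$.
This is the truncated Magnus expansion of $\omega\neq1$, which differs from $1$ for large $N$ \cite{Ma}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(3)}
By Proposition~\ref{examples}, it suffices to prove the following.

\begin{thm}
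If $V$ is dismantlable, then $\pi_1(Y_V)$ is separated, and $\pi_1(Y_V^S)\to\pi_1(Y_V)$ is tight for every foldable $S$.
\end{thm}
\begin{proof}
We induct on $\dim V$. Write $G_S=\pi_1(Y_V^S)$. We first prove:
\begin{equation}\tag{$*$}\label{step}
\text{if $p\notin S$, $S\cup p$ is foldable, and $G_{S\cup p}$ is separated, then $G_{S\cup p}\to G_S$ is tight.}
\end{equation}
By the proof of Theorem~\ref{sufficient}, $G_S$ is the HNN extension of $G_{S\cup p}$ along $\varphi_\pm:\pi_1(W_p^S)\to G_{S\cup p}$.
Let $H$ be the screen used there, and let $\rho:G_{S\cup p}\to\pi_1(Y_{V_H})$ be induced by $\pi_H$.
By Lemmas~\ref{split} and~\ref{screen}, each $\rho\varphi_\pm$ is conjugate to the map $\pi_1(Y_{V_H}^{\bar S})\to\pi_1(Y_{V_H})$, which is tight by induction.
So $\varphi_\pm$ are tight by Lemma~\ref{retract}.

The group $H_1(Y_V^{S\cup p};\Q)$ is spanned by coordinate circles, so it injects into the homology of the ambient torus.
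The maps $\varphi_\pm$ are homotopic in that torus, so they agree on $H_1$.
Lemma~\ref{tight} now gives \eqref{step}.

Choose a coatom $H_0$ with foldable complement.
The group $G_{E\setminus H_0}=\pi_1(Y_{V_{H_0}})$ is separated by induction.
Remove the elements of $E\setminus H_0$ one at a time. By \eqref{step} and composition of tight maps, each group we meet is separated. The last one is $\pi_1(Y_V)$.

For an arbitrary foldable $S$, the group $G_S$ embeds in $\pi_1(Y_V)$ by Theorem~\ref{sufficient}, so it too is separated.
Applying \eqref{step} along a chain of subsets of $S$ shows that $G_S\to\pi_1(Y_V)$ is tight.
\end{proof}

\begin{rmk}
Dismantlable arrangements go beyond the two families of Theorem~\ref{main}.
For instance, a supersolvable arrangement of rank three has a line $H$ meeting every other line. This $H$ is a screen for each element outside it, and all subsets are foldable in rank at most two.
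So $Y_V$ is aspherical, and $\pi_1(Y_V)$ is residually torsion-free nilpotent.
\end{rmk}

\begin{rmk}
Theorem~\ref{main}(2) and \cite{LMMP} suggest asking whether, for arbitrary $V$, the space $Y_V$ is aspherical exactly when the graded M\"obius algebra is Koszul. We have not proved either implication in that generality.
\end{rmk}

\end{document}
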